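\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\B{\mathbb B}
\def\W{\mathcal W}
\def\P{\mathcal P}
\def\Q{\mathcal Q}
\def\d{\partial}
\def\l{\lambda}
\def\eps{\varepsilon}
\def\tr{\operatorname{tr}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}\newtheorem{Rem}[Thm]{Remark}

\begin{document}
\title[The strip problem for the Dirac operator]
{Families of spheres and the strip problem for the Dirac operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
Let $f$ be continuous on the strip $|\operatorname{Im}z|\le1$, and suppose
that on each unit circle centered on the real axis it is the boundary value
of a holomorphic function. Then $f$ is holomorphic inside the strip (Tumanov
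\cite{T04}). This answers the so-called strip problem, which Agranovsky and
Globevnik \cite{AG} and Ehrenpreis \cite{E01} had solved for real analytic
$f$. No growth condition is needed. Under mild assumptions the conclusion even
holds for a finite chain of circles of variable radius whose first and last
discs are disjoint (Tumanov \cite{T07}). Some global condition of this kind is
unavoidable, however many parameters the family has, since $1/\bar z$ extends
holomorphically from every circle surrounding the origin.

Ehrenpreis \cite{E01}, \cite[\S9.5]{E03} takes up the strip problem for other
differential equations. He obtains a test for solutions of elliptic equations
on spheres moving along a line, and Agranovsky and Narayanan \cite{AN}
generalize it to isotopic families of domains. The model case is that of a
function which agrees to first order, on each sphere, with a function harmonic
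in the ball. The derivative of the latter with respect to the parameter then
has zero Dirichlet data, so it vanishes. This argument is not available for a
first order system, where only the boundary values are matched.

The basic first order system in $\R^n$ is the Dirac equation. Its solutions,
the monogenic functions, include the gradients of harmonic functions, that is,
the conjugate harmonic systems of Stein and Weiss \cite{SW}. Marmolejo Olea
\cite{M} proves Morera theorems for monogenic functions. These rest on the
Pompeiu problem and on spectral synthesis, and use families of surfaces
invariant under a transitive group, hence with at least $n$ parameters. We
know of no result for smaller families when $n\ge3$, not even for unit spheres
centered on a line.

In this paper we solve the strip problem for the Dirac operator in every
dimension $n\ge3$. The answer differs from the planar one in two ways. First,
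the direct analogue of Tumanov's theorem is false. There is a real analytic
vector field that coincides with a harmonic gradient on every unit sphere
centered on a line, and is not itself a harmonic gradient. It grows
exponentially, and we prove that the test is valid for continuous functions of
polynomial growth (Theorem~\ref{t:one}). Second, \emph{every} smooth
two-parameter family of spheres tests continuous functions, however small the
family is and with no global condition (Theorem~\ref{t:two}). Thus the planar
example $1/\bar z$ has no analogue in space.

As in Tumanov \cite{T04} and Baracco, Tumanov and Zampieri \cite{BTZ}, we
regard all the extensions as a single function of additional variables, and
ask whether it really depends on them. The theory of CR functions used there
does not apply to monogenic functions. For two parameters we show instead that
this function satisfies an elliptic equation in the additional variables, and
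that its derivatives in these variables give rise to monogenic functions on
spheres of codimension two. For one parameter we reduce the problem to the
zeros of a Fredholm determinant. We detect zeros by computing a trace, a device
used by Chanillo, Helffer and Laptev \cite{CHL} for nonlinear eigenvalue
problems. We exclude imaginary zeros by an area argument with a pair of special
solutions, in the manner of Bers \cite{B}.

\section{Monogenic functions}
We fix the notation and prove three lemmas. For the standard facts on the Dirac
operator quoted below we refer to \cite{DSS} and \cite{GM}. Throughout,
$n\ge3$ and $\B$ is the open unit ball of $\R^n$.

Let $V\ne0$ be a finite dimensional Hermitian space with skew-Hermitian
operators $e_1,\dots,e_n$ such that $e_ie_j+e_je_i=-2\delta_{ij}$. We identify
$x\in\R^n$ with the operator $\sum x_je_j$, so that $|xv|=|x||v|$ for $v\in V$.
The Dirac operator is $D=\sum e_j\d_j$. It satisfies $D^2=-\Delta$, and
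$D(\phi H)=(\nabla\phi)H+\phi DH$ for scalar $\phi$.

\begin{Def}
A $V$-valued function $H$ is ``monogenic'' if $DH=0$. A continuous function $f$
``extends monogenically'' into a ball $B$ if the Poisson integral of
$f|_{\d B}$ is monogenic in $B$.
\end{Def}

If $V$ is the complexified Clifford algebra, a vector field $\sum f_je_j$ is
monogenic exactly when its divergence and curl vanish. Recall also that if $H$
is monogenic, then so is its Kelvin transform $H^*(x)=|x|^{-n}xH(x/|x|^2)$.

\begin{Lem}\label{l:leaf}
Let $B=\{\rho>0\}$, where $\rho=R^2-|x-c|^2$. For $j=1,2$ let $\phi_j$ be the
sum of $\mu_j|x|^2$, $\mu_j\in\R$, and a real affine function. Assume that
$\nabla\phi_1,\nabla\phi_2$ are orthonormal at some point of
$\Lambda=\{\phi_1=\phi_2=0\}$.
\begin{enumerate}
\item[(i)] The gradients are orthonormal at every point of $\Lambda$.
\item[(ii)] Let $H_0,H_1,H_2$ be monogenic near $\Lambda\cap B$ and satisfy
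\begin{equation}\label{relation}
\rho H_0+\phi_1H_1+\phi_2H_2=0.
\end{equation}
If $\rho H_1\to0$ whenever $x\in\Lambda\cap B$ tends to $\d B$, then
$H_1=H_2=0$ on $\Lambda\cap B$.
\end{enumerate}
\end{Lem}

\begin{proof}
Part (i) holds because
$\nabla\phi_i\cdot\nabla\phi_j-2\mu_i\phi_j-2\mu_j\phi_i$ is constant.

For (ii), fix $x_0\in\Lambda\cap B$. Since $\dim\Lambda=n-2\ge1$, we can put
the origin at a point $p\ne x_0$ of $\Lambda$, and choose the axes so that
$\phi_j=\mu_j|x|^2+x_j$. Write $\phi^*(x)=|x|^2\phi(x/|x|^2)$ for scalar
functions. Then \eqref{relation} holds for the starred functions, and
$\phi_j^*=\mu_j+x_j$. The inversion takes $(\Lambda\cap B)\setminus\{p\}$ onto
the open subset $O$ of the affine space $\{\phi_1^*=\phi_2^*=0\}$ on which
$\rho^*>0$.

We omit the stars in this paragraph, and write
$\nu=\nabla\rho=\nu_1e_1+\nu_2e_2+\nu''$. Applying $D$ to \eqref{relation} gives
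$$K:=e_1H_1+e_2H_2=-\nu H_0.$$
On $O$ we have $H_0=0$, hence $H_2=e_2e_1H_1$. We also have
$\rho\,\d_jH_0=-H_j$ for $j=1,2$ and $\d_jH_0=0$ for $j>2$. Differentiating
$K$, and applying $\Delta$ to \eqref{relation}, we therefore get on $O$
$$\rho\,\d_2K=\nu H_2,\qquad \rho(\d_1H_1+\d_2H_2)=\nu_1H_1+\nu_2H_2.$$
Now $(e_1\d_1+e_2\d_2)H_1=e_1(\d_1H_1+\d_2H_2)+e_1e_2\,\d_2K$, so that on $O$
$$\rho(e_1\d_1+e_2\d_2)H_1=(\nu_1e_1+\nu_2e_2+e_1e_2\,\nu\,e_2e_1)H_1=\nu''H_1.$$
Since $DH_1=0$, this says that $\sum_{j>2}e_j\d_j(\rho H_1)=0$ on $O$.

Thus
$$u=\rho^*H_1^*=|x|^{2-n}x\,(\rho H_1)(x/|x|^2)$$
is monogenic, and so harmonic, in the $n-2$ variables of $O$. It tends to $0$
at the finite boundary points of $O$. If $O$ is unbounded, then $p\in\bar B$
and $\rho H_1$ has a limit $v$ at $p$ along $\Lambda\cap B$. For $n\ge4$ it
follows that $u\to0$ at infinity, and $u=0$ by the maximum principle. For $n=3$
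the function $u$ is locally constant, so it vanishes unless $O$ is a whole
line. In that case its limits at the two ends are $e_3v$ and $-e_3v$, and again
$u=0$. Hence $H_1^*=0$ and $H_2^*=e_2e_1H_1^*=0$ on $O$, which gives
$H_1(x_0)=H_2(x_0)=0$.
\end{proof}

We turn to the separation of variables around an axis. Write $x=(s,x')$ with
$s=x_1$, and put $r=|x'|$. Let $\mathcal M_k$ be the space of $V$-valued
homogeneous polynomials of degree $k$ in $x'$ annihilated by
$\sum_{j\ge2}e_j\d_j$. By the Fischer decomposition, the polynomials in $x'$
are spanned by the spaces $r^{2i}\mathcal M_k$ and $r^{2i}x'\mathcal M_k$.
Moreover, $L^2(S^{n-2},V)$ is the orthogonal sum of the spaces $\mathcal M_k$
and $x'\mathcal M_k=e_1x'\mathcal M_k$. Let $Z$ run over orthonormal bases of
all the $\mathcal M_k$. Every continuous function is then the sum, in
$L^2_{\rm loc}$, of its ``$Z$-components''
$$\bigl(a(s,r)+b(s,r)e_1x'\bigr)Z,$$
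where $a$ and $b$ are scalar. Put $\l=k+\frac n2-1>0$. A direct computation gives
$$D\bigl[(a+be_1x')Z\bigr]
=e_1\bigl[a_s+rb_r+(2\l+1)b+(b_s-a_r/r)e_1x'\bigr]Z.$$
Hence the components of a monogenic function are monogenic, and a component is
monogenic for $r>0$ exactly when
\begin{equation}\label{vekua}
a_s+rb_r+(2\l+1)b=0,\qquad a_r=rb_s.
\end{equation}
A solution which is a power series in $s$ and $r^2$ is determined by $a(s,0)$,
as one sees by comparing powers of $r$. For $\zeta\in\C$ the same recursion
gives a solution
\begin{equation}\label{trivial}
e^{2\zeta s}\bigl(a^\zeta(r),b^\zeta(r)\bigr),\qquad a^\zeta(0)=1,
\end{equation}
which is entire in $\zeta$, $s$ and $r^2$.

The homogeneous solutions are given by the Gegenbauer polynomials $C_l^\l$
(see \cite{Sz}). Let $\varrho^2=s^2+r^2$ and
$(1-2sz+\varrho^2z^2)^{-\l}=\sum u_lz^l$, so that
$u_l=\varrho^lC^\l_l(s/\varrho)$. Each $u_l$ satisfies
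$u_{ss}+u_{rr}+2\l u_r/r=0$. Therefore
$$(a_l,b_l)=\frac{\kappa_l}{l+2\l}\bigl(\d_su_{l+1},\,r^{-1}\d_ru_{l+1}\bigr),
\qquad \kappa_l=\prod_{i=1}^l\frac{i+\l}{i+2\l-1},$$
solves \eqref{vekua}. Denote by $a^\flat(y)=a(y,\sqrt{1-y^2})$ the trace on the
unit semicircle. From the generating function,
$$p_l:=a_l^\flat=\kappa_lC_l^\l,\qquad
q_l:=b_l^\flat=-\frac{2\l\kappa_l}{l+2\l}\,C_{l-1}^{\l+1},\qquad q_0=0.$$
The recurrence
$2(l+\l)yC_l^\l=(l+1)C^\l_{l+1}+(l+2\l-1)C^\l_{l-1}$ becomes
\begin{equation}\label{rec}
2yp_l=p_{l-1}+\alpha_lp_{l+1}\ \ (l\ge0),\qquad
2yq_l=q_{l-1}+\beta_lq_{l+1}\ \ (l\ge1).
\end{equation}
Here $p_{-1}=0$, and $\alpha_l,\beta_l,d_l$ are the values at $z=l+\l$ of
\begin{equation}\label{ab}
\begin{gathered}
\alpha(z)=1+\l(1-\l)d(z),\qquad \beta(z)=1-\l(1+\l)d(z),\\
d(z)=\frac1{z(z+1)}.
\end{gathered}
\end{equation}
The coefficients occurring in \eqref{rec} are positive.

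Let $L^2_\l=L^2\bigl((-1,1),(1-y^2)^{\l-1/2}dy\bigr)$. The $p_l$, $l\ge0$, are
an orthogonal basis of $L^2_\l$, and the $q_l$, $l\ge1$, are one of
$L^2_{\l+1}$. By \eqref{rec}, $\|p_l\|^2=\alpha_l\|p_{l+1}\|^2$ and
$\|q_l\|^2=\beta_l\|q_{l+1}\|^2$. As $\sum d_l<\infty$, these norms are bounded
above and below. Let $\eps_0,\eps_1,\dots$ be the standard basis of $\ell^2$.
Then $\P\gamma=\sum\gamma_lp_l$ is an isomorphism of $\ell^2$ onto $L^2_\l$, and
$\Q\gamma=\sum\gamma_lq_l$ maps $\ell^2$ onto $L^2_{\l+1}$ with kernel
$\C\eps_0$. We call $\gamma$ ``rapidly decreasing'' if $\gamma_l=O(R^{-l})$ for
every $R>1$.

\begin{Lem}\label{l:exp}
{\rm(i)} Let $F$ be continuous on $\bar\B$ and monogenic in $\B$, with
$Z$-component $(a,b)$. Then $a^\flat=\P\gamma$ and $b^\flat=\Q\gamma$ for one
and the same $\gamma\in\ell^2$, and $\gamma_0=a(0,0)$.

{\rm(ii)} If $\gamma$ is rapidly decreasing, then $(a,b)=\sum\gamma_l(a_l,b_l)$
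is a solution of \eqref{vekua} that is entire in $s$ and $r^2$. We have
$a(s,0)\equiv0$ only if $\gamma=0$.
\end{Lem}

\begin{proof}
The Taylor series of $F$ consists of homogeneous monogenic polynomials and
converges in $L^2(\d\B)$. The $Z$-component of the term of degree $k+l$ is
determined by its restriction $a(s,0)$, so it is a multiple of $(a_l,b_l)$.
This gives (i). By \eqref{rec}, $|a_l|+|b_l|\le C^{l+1}$ when $(s,r^2)$ stays in
a compact subset of $\C^2$. Also $a_l(s,0)=p_l(1)s^l$ with $p_l(1)\ne0$. This
gives (ii).
\end{proof}

Define bounded operators $X$ and $Y$ on $\ell^2$ by
\begin{gather*}
X\eps_0=\alpha_0\eps_1,\qquad X\eps_l=\eps_{l-1}+\alpha_l\eps_{l+1}\quad(l\ge1),\\
Y\eps_0=0,\qquad Y\eps_1=\beta_1\eps_2,\qquad
Y\eps_l=\eps_{l-1}+\beta_l\eps_{l+1}\quad(l\ge2).
\end{gather*}
Then $\P X=2y\P$ and $\Q Y=2y\Q$. Let $E\subset\ell^2$ be the closed span of the
$\eps_l$ with $l$ even, and let $\Pi$ be the orthogonal projection onto $E$. Put
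\begin{equation}\label{M}
U(\zeta)=e^{-\zeta Y}e^{\zeta X},\qquad M(\zeta)=\Pi\,U(\zeta)|_E.
\end{equation}

\begin{Lem}\label{l:M}
{\rm(i)} For $\gamma\in\ell^2$ and $c=e^{-\zeta X}\gamma$, the functions
$e^{-2\zeta y}\P\gamma$ and $e^{-2\zeta y}\Q\gamma$ are both even if and only if
$$c\in E\quad\text{and}\quad M(\zeta)c=\gamma_0\eps_0.$$

{\rm(ii)} $M(\zeta)-I$ is an entire function with values in the trace class.

{\rm(iii)} If $M(\zeta)c=0$, then $\gamma=e^{\zeta X}c$ is rapidly decreasing
and $\gamma_0=0$.
\end{Lem}

\begin{proof}
(i) The two functions are $\P c$ and $\Q e^{-\zeta Y}\gamma$. The polynomial
$p_l$ has the parity of $l$, and $q_l$ has the opposite one. So the conditions
are $c\in E$ and $\Pi e^{-\zeta Y}\gamma\in\C\eps_0$. The range of $Y$ is
orthogonal to $\eps_0$, hence $(e^{-\zeta Y}\gamma)_0=\gamma_0$.

(ii) Since $\alpha_l-\beta_l=2\l d_l$ is summable, $X-Y$ is of trace class. It
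remains to note that $U(\zeta)-I=\int_0^\zeta e^{-zY}(X-Y)e^{zX}dz$.

(iii) That $\gamma_0=0$ was seen in (i). For $R>1$ let $\ell^2_R$ be the space
with norm $\|(R^lc_l)\|_{\ell^2}$. On it $X$ and $Y$ are bounded and $X-Y$ is
compact. So $M(\zeta)$ is Fredholm of index $0$ on $E\cap\ell^2_R$, as well as
on $E$. The former space is dense in the latter, hence on passing to it the
cokernel cannot shrink, while the kernel cannot grow. The two kernels therefore
coincide. Thus $c$ and $\gamma$ lie in every $\ell^2_R$.
\end{proof}

\section{The main results}
Let $B_t=\{x:\rho(x,t)>0\}$ be a family of balls in $\R^n$, where
$\rho(x,t)=R(t)^2-|x-c(t)|^2$ and $t$ runs over an open subset of $\R^2$. We
write $\rho_j=\d\rho/\d t_j$, and keep $\nabla$, $\Delta$ and $D$ for the
variable $x$.

\begin{Def}
We call $\{B_t\}$ a ``two-parameter family'' if $t\mapsto(c(t),R(t))$ is a
$C^\infty$ immersion. Equivalently, the data are smooth and $\rho_1,\rho_2$ are
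linearly independent affine functions of $x$ for each $t$.
\end{Def}

\begin{Thm}\label{t:two}
Let $n\ge3$ and let $\{B_t\}$ be a two-parameter family of balls in $\R^n$. Let
$f$ be a continuous function on $\bigcup\d B_t$ which extends monogenically into
each $B_t$. Then the extension $F(x,t)$ is locally independent of $t$. In
particular, $f$ is monogenic near every point $x\in\d B_t$ at which
$(\rho_1,\rho_2)(x,t)\ne(0,0)$.
\end{Thm}

\begin{Rem}
The points left out are those of the envelope. On each sphere they lie in an
affine subspace of codimension two.
\end{Rem}

\begin{proof}[Proof of Theorem~\ref{t:two}]
Let $\W=\{(x,t):\rho>0\}$. The function $F$ is continuous on $\{\rho\ge0\}$,
being a Poisson integral. On $\W$ we consider the distributions
$$G_j=\frac{\d F}{\d t_j},\qquad h=\frac{\rho_1G_2-\rho_2G_1}{\rho}.$$
Clearly $DG_j=0$. In the coordinates $(x-c(t))/R(t)$ and $t$, the set $\W$ is the
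product of $\B$ and the parameter domain. By an ``average'' of a distribution on
$\W$ we mean the distribution on $\B$ obtained by integrating it against a test
function of $t$.

\smallskip\noindent
{\bf (a)} We show that $Dh=0$. Put $N=4(x-c)\cdot\nabla+2n$, so that
$\Delta(\rho u)=-Nu$ for harmonic $u$. We have
\begin{equation}\label{lap}
\Delta(\rho h)=2(\nabla\rho_1\cdot\nabla G_2-\nabla\rho_2\cdot\nabla G_1).
\end{equation}
We first claim that $\Delta h=0$ when $F$ is the Poisson integral of \emph{any}
continuous $f$. The claim is local in $t$ and stable under uniform limits, so we
may assume that $f$ is a polynomial. Then $F=f-\rho\psi$, where $\psi$ is a
polynomial in $x$ with coefficients smooth in $t$. Hence
$h=\rho_2\,\d_{t_1}\psi-\rho_1\,\d_{t_2}\psi$ is a polynomial in $x$. The right
side of \eqref{lap} is a harmonic polynomial, so it equals $-Nh'$ for a harmonic
polynomial $h'$. Then $\rho(h-h')$ is harmonic and vanishes on $\d B_t$. This
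gives $h=h'$ and proves the claim.

For our $f$, the right side of \eqref{lap} is monogenic and equals $-Nh$.
Applying $D$ gives $(N+4)Dh=0$. Every average of $Dh$ is thus a harmonic function
on $\B$ annihilated by $4x\cdot\nabla+2n+4$. Its Taylor series vanishes, so
$Dh=0$.

\smallskip\noindent
{\bf (b)} Applying $D$ to $\rho h=\rho_1G_2-\rho_2G_1$ now gives
$$(\nabla\rho)h=(\nabla\rho_1)G_2-(\nabla\rho_2)G_1.$$
We eliminate $h$ and obtain an equation in the parameters alone:
\begin{equation}\label{fiber}
w_1\frac{\d F}{\d t_2}-w_2\frac{\d F}{\d t_1}=0,\qquad
w_j=\rho\nabla\rho_j-\rho_j\nabla\rho.
\end{equation}
Let $\W'\subset\W$ be the open set where the vectors $w_1,w_2$ are linearly
independent. Nonzero vectors act invertibly on $V$. Hence on $\W'$ equation
\eqref{fiber} is elliptic in $t$, and together with $DF=0$ it is an elliptic
system in $(x,t)$. So $F$ is smooth on $\W'$.

The set $\W'$ meets every $B_t\times\{t\}$. Indeed, as $n\ge3$, we can choose
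$x\in B_t$ with $x-c$ outside the span of $\nabla\rho_1$ and $\nabla\rho_2$. A
linear relation between $w_1$ and $w_2$ at $x$ would give a nonzero combination
$\phi$ of $\rho_1,\rho_2$ with $\rho\nabla\phi=-2\phi\,(x-c)$ at $x$. This forces
$\phi(x)=0$ and $\nabla\phi=0$, which is impossible because $\phi$ is affine.

\smallskip\noindent
{\bf (c)} We show that $G_1=G_2=0$ at each point $(x_0,t_0)\in\W'$. After a linear
change of the parameters, $w_1/\rho$ and $w_2/\rho$ are orthonormal at this
point. Let $k_j$ be the value of $\rho_j/\rho$ there, and put
$$\phi_j=\rho_j(\cdot,t_0)-k_j\rho(\cdot,t_0),\qquad
\Lambda=\{\phi_1=\phi_2=0\}\ni x_0.$$
On $\Lambda$ we have $w_j=\rho\nabla\phi_j$. By Lemma~\ref{l:leaf}(i), the vectors
$\nabla\phi_j$ are orthonormal along $\Lambda$, so
$(\Lambda\cap B_{t_0})\times\{t_0\}\subset\W'$. Near $\Lambda\cap B_{t_0}$ the
functions
$$H_0=k_1G_2-k_2G_1-h,\qquad H_1=G_2,\qquad H_2=-G_1,$$
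taken at $t=t_0$, are monogenic and satisfy \eqref{relation}. By
Lemma~\ref{l:leaf}(ii), it is enough to prove that $\rho G_j\to0$ as
$x\in\Lambda\cap B_{t_0}$ tends to $\d B_{t_0}$.

For such $x$ put $\epsilon=\rho(x,t_0)$ and $u(\tau)=F(x,t_0+\epsilon\tau)$. Since
$\rho_j(x,t_0)=k_j\epsilon$, at the point $(x,t_0+\epsilon\tau)$ we have
$$\frac\rho\epsilon=1+O(|\tau|),\qquad \frac{\rho_j}\epsilon=k_j+O(|\tau|),\qquad
\frac{w_j}\epsilon=\nabla\phi_j(x)+O(|\tau|),$$
uniformly in $x$. Each $\tau$-derivative of $w_j/\epsilon$ is uniformly bounded as
well. Hence there is $\sigma>0$, independent of $x$, such that $u$ is defined for
$|\tau|\le\sigma$ and solves there the system
$$\epsilon^{-1}w_1\,\d_{\tau_2}u-\epsilon^{-1}w_2\,\d_{\tau_1}u=0,$$
with uniform bounds on the coefficients and on the ellipticity. The interior
gradient estimate gives
$$\epsilon\,|G_j(x,t_0)|=|\d_{\tau_j}u(0)|\le C\sup_{|\tau|\le\sigma}|u(\tau)-u(0)|.$$
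The right side tends to $0$ with $\epsilon$, by the uniform continuity of $F$.

\smallskip\noindent
{\bf (d)} By (b) and (c), every average of $G_j$ against a test function of small
support is a harmonic function on $\B$ that vanishes on an open set. Therefore
$G_j=0$ on all of $\W$.

Finally, let $x\in\d B_{t_0}$, and suppose that the derivative of $\rho$ at
$(x,t_0)$ in some direction $\theta\in\R^2$ is positive. Fix a small $\sigma>0$.
Every $\tilde x$ close to $x$ lies on $\d B_{t_0+\tau\theta}$ for some
$|\tau|<\sigma$, and in $B_{t_0+\tau'\theta}$ for $\tau<\tau'\le\sigma$. Hence
$f(\tilde x)=F(\tilde x,t_0+\sigma\theta)$, and $f$ is monogenic near $x$.
\end{proof}

We come to the strip problem itself. We say that $f$ has ``property (S)'' if it
is continuous on the cylinder $\{|x'|\le1\}$ and extends monogenically into every
unit ball centered on the axis $x'=0$.

\begin{Thm}\label{t:one}
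Let $n\ge3$.
\begin{enumerate}
\item[(i)] If $f$ has property {\rm(S)} and $|f(s,x')|\le C(1+|s|)^N$ for some $C$
and $N$, then $f$ is monogenic for $|x'|<1$.
\item[(ii)] There is a real analytic function $f=e^{\xi s}g(x')$ on $\R^n$, with
$\xi\in\C$, which has property {\rm(S)} and is not monogenic on any nonempty open
set. If $V$ is the complexified Clifford algebra, $f$ can be chosen so that its
real part is a real vector field with the same two properties.
\end{enumerate}
\end{Thm}

The proof rests on two propositions about the operator \eqref{M}. Both hold for
every $\l>0$.

\begin{Pro}\label{p:zero}
There is $\zeta\in\C$ for which $M(\zeta)$ is not injective.
\end{Pro}

\begin{proof}
By Lemma~\ref{l:M}(ii), the Fredholm determinant $\Theta(\zeta)=\det M(\zeta)$ is
entire, and it vanishes exactly when $M(\zeta)$ is not injective (see \cite{Si}).
We show in (a) that $\Theta$ has order at most $2$. If it had no zeros, then
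$\log\Theta$ would be a polynomial of degree at most $2$, by Hadamard's
factorization theorem. We show in (b) and (c) that the coefficient $c_4$ of
$\zeta^4$ in $\log\Theta$ is positive.

\smallskip\noindent
{\bf (a)} Write $U(\zeta)=\sum\zeta^pU_p$, so that $U_0=I$ and
$(p+1)U_{p+1}=U_pX-YU_p$. For $l\ge p+1$ we have
$$U_p\eps_l=\sum_{|j|\le p}u_{p,j}(l+\l)\,\eps_{l+j},$$
where $u_{0,0}=1$, $u_{p,j}=0$ for $|j|>p$, and
\begin{multline*}
(p+1)u_{p+1,j}(z)=u_{p,j+1}(z-1)-u_{p,j+1}(z)\\
+\alpha(z)u_{p,j-1}(z+1)-\beta(z+j-1)u_{p,j-1}(z).
\end{multline*}
Let $C_0\ge1$ bound $|\alpha|$ and $|\beta|$ on $|z|\ge2$. By induction the rational
functions $u_{p,j}$ have no poles in $|z|\ge p+1$, and satisfy there
$\sum_j|u_{p,j}|\le(4C_0)^p/p!$. Moreover, $\alpha-1$ and $\beta-1$ are
$O(z^{-2})$, and taking a difference gains one order of decay. Hence
$u_{p,j}=O(z^{-p-1})$ at infinity for $p\ge1$. The maximum principle, applied to
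$\sum_j|z^{p+1}u_{p,j}|$, gives
$$\|U_p\eps_l\|\le\frac{C_1^p}{p!}\Bigl(\frac{p+1}l\Bigr)^{p+1}
\qquad(p\ge1,\ l\ge p+1),$$
where $C_1=\max(4C_0,\|X\|+\|Y\|)$. This also holds for $1\le l\le p$, since
$\|U_p\|\le C_1^p/p!$. Thus $\|U_p\eps_l\|\le C^pl^{-p-1}$ for all $p,l\ge1$, with
a constant $C\ge C_1$. Summing over $p$,
$$\|U(\zeta)\eps_l\|\le1+2C|\zeta|\,l^{-2}\qquad\text{if }l>2C|\zeta|.$$
For the remaining $l$ we use $\|U(\zeta)\|\le e^{C|\zeta|}$. Hadamard's
determinant inequality yields
$$\log|\Theta(\zeta)|\le\sum_{l\text{ even}}\log\|U(\zeta)\eps_l\|
\le C'(1+|\zeta|^2).$$

\smallskip\noindent
{\bf (b)} Both $X$ and $Y$ reverse the parity of the index. Hence
$M=I+\zeta^2U_2+\zeta^4U_4+\cdots$ on $E$, and $c_4=\tr(U_4-\frac12U_2^2)$. Here
and below all operators and traces are taken on $E$. Put
$$T=YX,\qquad N_1=X^2-T,\qquad N_2=Y^2-T.$$
The operators $N_1,N_2$ are of trace class. We have $2U_2=N_1+N_2$ and
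\begin{align*}
24U_4&=X^4-4YX^3+6Y^2X^2-4Y^3X+Y^4\\
&=3TN_1+N_1T+3N_2T+TN_2+N_1^2+6N_2N_1+N_2^2.
\end{align*}
Consequently
$$12c_4=\tr\bigl(2T(N_1+N_2)-N_1^2-N_2^2\bigr).$$
Let $\delta_l=\alpha_l-\beta_l=2\l d_l$. Directly from the definitions,
$$T\eps_0=\alpha_0\beta_1\eps_2,\qquad
N_1\eps_0=\alpha_0\eps_0+\alpha_0\delta_1\eps_2,\qquad
N_2\eps_0=-\alpha_0\beta_1\eps_2.$$
For even $l\ge2$, with $\chi_2=1$ and $\chi_l=0$ otherwise,
\begin{align*}
T\eps_l&=(1-\chi_l)\eps_{l-2}+(\beta_{l-1}+\alpha_l)\eps_l
+\alpha_l\beta_{l+1}\eps_{l+2},\\
N_1\eps_l&=\chi_l\eps_{l-2}+\delta_{l-1}\eps_l+\alpha_l\delta_{l+1}\eps_{l+2},\\
N_2\eps_l&=-\delta_l\eps_l-\delta_l\beta_{l+1}\eps_{l+2}.
\end{align*}
Therefore
$12c_4=2\alpha_0(\beta_1-\delta_1)-\alpha_0^2+\sum_{l=2,4,\dots}\omega_l$, where
$$\omega_l=2(\beta_{l-1}+\alpha_l)(\delta_{l-1}-\delta_l)+2\alpha_l\delta_{l+1}
-2\delta_l\beta_{l+1}-\delta_{l-1}^2-\delta_l^2.$$
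Substituting \eqref{ab}, we get
\begin{multline*}
\frac{\omega_l}{4\l}=2d_{l-1}-3d_l+d_{l+1}-\l^2(d_{l-1}^2-d_l^2)\\
-2\l\bigl[d_{l-1}(d_{l-1}-d_l)+d_l(d_l-d_{l+1})\bigr].
\end{multline*}
Put $m=\l+1$ and
$$\Sigma=\sum_{l\ge1}(-1)^{l-1}d_l,\qquad S=\sum_{l\ge1}d_l(d_l-d_{l+1}).$$
The identity $d(z)^2=z^{-2}+(z+1)^{-2}-2d(z)$ shows that
$\sum_{l\ge1}(-1)^{l-1}d_l^2=m^{-2}-2\Sigma$. Hence
$$\frac1{4\l}\sum_{l=2,4,\dots}\omega_l=3\Sigma-d_1-\l^2(m^{-2}-2\Sigma)-2\l S.$$
Also $\alpha_0=2/m$ and $\beta_1-\delta_1=2d_1$, which gives
$2\alpha_0(\beta_1-\delta_1)-\alpha_0^2=4\l(d_1-m^{-2})$. Altogether,
\begin{equation}\label{c4}
\frac{3c_4}\l=(3+2\l^2)\Sigma-\frac{1+\l^2}{m^2}-2\l S.
\end{equation}

\smallskip\noindent
{\bf (c)} For $z>0$ and $w=z(z+1)$, the function
$$d(z)-\frac1{2z^2+1}-\frac1{2(z+1)^2+1}=\frac3{w(4w^2+4w+3)}$$
is positive and decreasing. Its alternating sum over $z=m,m+1,\dots$ is therefore
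positive, that is, $\Sigma>1/(2m^2+1)$. Next,
$$2d(z)\bigl(d(z)-d(z+1)\bigr)=\frac4{z^2(z+1)^2(z+2)}
<\frac1{z^3(z+1)}-\frac1{(z+1)^3(z+2)},$$
so $2S<1/(m^3(m+1))$. Inserting these two bounds in \eqref{c4}, we find
$$\frac{3c_4}\l>\frac{2\l}{m^2(2m^2+1)}-\frac\l{m^3(m+1)}
=\frac{\l(2m-1)}{m^3(m+1)(2m^2+1)}>0.\qedhere$$
\end{proof}

\begin{Pro}\label{p:imag}
If $\zeta$ is purely imaginary or zero, then $M(\zeta)$ is invertible.
\end{Pro}

\begin{proof}
Write $2\zeta=i\eta$ with $\eta\in\R$. By Lemma~\ref{l:M}(ii) it suffices to prove
injectivity, so let $M(\zeta)c=0$. Let $(a,b)$ be the solution of \eqref{vekua}
given by Lemma~\ref{l:exp}(ii) for $\gamma=e^{\zeta X}c$. By Lemma~\ref{l:M},
$a(0,0)=0$, and
$$h=(h_1,h_2)=e^{-i\eta s}(a,\,irb)$$
takes equal values at the points $(\pm s,r)$ of the unit semicircle. With
$g=\d_sh$, the system \eqref{vekua} reads
\begin{equation}\label{hsys}
\d_rh_1=\eta h_2-ig_2,\qquad r^{-2\l}\d_r(r^{2\l}h_2)=\eta h_1-ig_1.
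\end{equation}
We use the bilinear forms $[v,w]=v_1w_1-v_2w_2$ and $v\times w=v_1w_2-v_2w_1$.
The real solutions of \eqref{hsys} that do not depend on $s$ satisfy
$$\frac d{dr}[v,v]=\frac{4\l}r\,v_2^2\ge0.$$
Let $v=(a^\zeta,irb^\zeta)$ be the one that comes from \eqref{trivial}. It is real,
and $v(0)=(1,0)$. Let $w$ be the one with $w(1)=(0,1)$. Then on $(0,1]$
$$[v,v]\ge1,\qquad [w,w]\le-1,\qquad r^{2\l}\,v\times w=v_1(1)\ne0.$$
Also $|w|\le Cr^{-2\l}$, by Gronwall's inequality.

Put $\Phi=r^{2\l}\,v\times h$ and $\Psi=r^{2\l}\,w\times h$. From \eqref{hsys},
$$\Phi_s=r^{2\l}\,v\times g,\qquad \Phi_r=-ir^{2\l}[v,g],$$
and the same holds for $\Psi$ with $w$ in place of $v$. Write $g=\mu v+\nu w$ with
scalar functions $\mu,\nu$. The mixed terms cancel, and we obtain
\begin{equation}\label{area}
d\Phi\wedge d\bar\Psi
=-iv_1(1)\,r^{2\l}\bigl(|\mu|^2[v,v]-|\nu|^2[w,w]\bigr)\,ds\wedge dr.
\end{equation}
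We integrate \eqref{area} over $\{s^2+r^2\le1,\ r\ge\epsilon\}$ and apply Stokes'
formula. The integral of $\Phi\,d\bar\Psi$ over the arc is zero, because
$s\mapsto-s$ preserves $\Phi$ and $\Psi$ on the arc and reverses its orientation.
On the segment $r=\epsilon$ we have $\Phi=O(\epsilon^{2\l})$ and $\Psi_s=O(1)$.
Letting $\epsilon\to0$, we get
$$\iint r^{2\l}\bigl(|\mu|^2+|\nu|^2\bigr)\,ds\,dr=0$$
over the half disc. Thus $h$ is independent of $s$, and
$a(s,0)=e^{i\eta s}a(0,0)=0$. By Lemma~\ref{l:exp}(ii), $\gamma=0$, so $c=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:one}]
(ii) Take $k=0$ and a nonzero $Z\in\mathcal M_0=V$. By Proposition~\ref{p:zero}
there are $\zeta$ and $c\ne0$ with $M(\zeta)c=0$. By Lemmas~\ref{l:exp} and
\ref{l:M}, the sequence $\gamma=e^{\zeta X}c$ defines a monogenic function
$F=(a+be_1x')Z$ on $\R^n$. For it $a(0,0)=0$, $a(s,0)\not\equiv0$, and
$e^{-2\zeta y}a^\flat$ and $e^{-2\zeta y}b^\flat$ are even entire functions of $y$.
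We can write the last two as $A(1-y^2)$ and $\tilde A(1-y^2)$, with $A$ and
$\tilde A$ entire. Define
$$f(s,x')=e^{2\zeta s}\bigl(A(r^2)+\tilde A(r^2)e_1x'\bigr)Z.$$
On the unit sphere centered at $(t,0)$ we have $f(s,x')=e^{2\zeta t}F(s-t,x')$.
Hence $f$ has property (S).

Suppose that $f$ is monogenic on a nonempty open set. Being real analytic, it is
then monogenic everywhere, and it coincides with $F$ in $\B$ since they agree on
$\d\B$. On the axis this gives $a(s,0)=A(0)e^{2\zeta s}$, which contradicts
$a(0,0)=0$ and $a(s,0)\not\equiv0$.

In the Clifford algebra we choose $Z=e_1$. Since $e_1x'e_1=x'$, both $f$ and $F$
are complex vector fields. The real and imaginary parts of $f$ have property (S),
and one of them is not monogenic. Multiplying $f$ by $i$ if necessary, we can
assume that this is the real part.

\smallskip
(i) Fix $Z$, and let $(a,b)$ be the $Z$-component of $f$. By Lemma~\ref{l:exp}(i),
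for every $t\in\R$ there is $\gamma(t)\in\ell^2$ such that
\begin{equation}\label{slide}
a\bigl(t+y,\sqrt{1-y^2}\bigr)=\P\gamma(t),\qquad
b\bigl(t+y,\sqrt{1-y^2}\bigr)=\Q\gamma(t).
\end{equation}
Let $\mathbf a(t)\in L^2_\l$ and $\mathbf b(t)\in L^2_{\l+1}$ be the even functions
$y\mapsto a(t,\sqrt{1-y^2})$ and $y\mapsto b(t,\sqrt{1-y^2})$. The functions
$\mathbf a$, $\mathbf b$, $\gamma$ are continuous in $t$ and of polynomial growth.
So they have Fourier transforms, which are distributions in a variable $\eta$ with
values in Hilbert spaces. Such distributions can be multiplied by smooth operator
valued functions of $\eta$. With $2\zeta=i\eta$, \eqref{slide} becomes
$$\hat{\mathbf a}=e^{-2\zeta y}\P\hat\gamma=\P c,\qquad
\hat{\mathbf b}=e^{-2\zeta y}\Q\hat\gamma=\Q\,U(\zeta)c,$$
where $c=e^{-\zeta X}\hat\gamma$. Both distributions are even in $y$. As in
Lemma~\ref{l:M}(i), it follows that $c$ takes its values in $E$ and that
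$M(\zeta)c=\hat\gamma_0\eps_0$.

By Proposition~\ref{p:imag}, $M(\zeta)^{-1}$ exists and is smooth in $\eta\in\R$.
Hence $c=\hat\gamma_0\,c^\zeta$, where $c^\zeta=M(\zeta)^{-1}\eps_0$. On the other
hand, Lemmas~\ref{l:exp}(i) and \ref{l:M}(i), applied to the solution
\eqref{trivial}, show that
$$\P c^\zeta=a^\zeta\bigl(\sqrt{1-y^2}\bigr),\qquad
\Q\,U(\zeta)c^\zeta=b^\zeta\bigl(\sqrt{1-y^2}\bigr).$$
So for $0<r<1$ the partial Fourier transform of $(a,b)$ in $s$ is
$\hat\gamma_0(\eta)\bigl(a^\zeta(r),b^\zeta(r)\bigr)$. Since \eqref{trivial} solves
\eqref{vekua}, the pair $(a,b)$ solves \eqref{vekua} in the sense of distributions.

Summing over $Z$, we get $Df=0$ for $0<|x'|<1$. The axis is removable: $f$ is
locally bounded, and the gradient of a cutoff at distance $\epsilon$ from the axis
has local $L^1$ norm $O(\epsilon^{n-2})$. Thus $Df=0$ for $|x'|<1$ in the sense of
distributions, and $f$ is smooth there by ellipticity.
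\end{proof}

\begin{Rem}
Consider the unit spheres centered on $\R^k\subset\R^n$, with $n\ge3$ and $k\ge1$.
They test all continuous functions for monogenicity in the open tube they sweep out
if and only if $k\ge2$. Indeed, for $k=1$ we have Theorem~\ref{t:one}(ii). For
$k\ge2$, given a point $x$ of the tube, take a sphere through $x$ and a 2-plane of
centers that contains its center and the projection of $x$ to $\R^k$. Then apply
Theorem~\ref{t:two}. Restricting the example of Theorem~\ref{t:one}(ii) also shows
that a finite chain of these spheres with $k=1$, however long, fails to test even
bounded real analytic functions, in contrast with \cite{AG} and \cite{T07}. We have
not determined the least rate of growth of a counterexample, nor which other
one-parameter families of spheres give a valid test.
\end{Rem}

\end{document}
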